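\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Four}{\mathcal{F}_\psi}
\newcommand{\Mult}{\mathcal{N}_\pi}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\etabar}{\overline{\eta}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
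\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\numberwithin{equation}{section}

\title{A short variation on themes of Sato}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.-W.\ Li established the convergence, meromorphic continuation and functional equation of the local zeta integrals that pair Schwartz--Bruhat functions on a reductive prehomogeneous vector space with generalized matrix coefficients, when the open orbit becomes spherical after division by a normal subgroup. We give a short proof. Over Archimedean fields, the continuation and the functional equation both come from one matrix-valued $b$-function. No $\mathcal{D}$-modules or Harish-Chandra isomorphisms are needed, and real sphericity suffices. Over $p$-adic fields, convergence and rationality are obtained together, by substituting commuting Hecke operators into a rational Poincaré series.
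\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Zeta integrals with matrix coefficients}
Let $F$ be a local field of characteristic zero. Let $(G,\rho,X)$ be a reductive prehomogeneous vector space over $F$, with affine open orbit $X^+$ and basic relative invariants $f_1,\dots,f_r$. M.\ Sato's theory studies the complex powers $|f|^\lambda=\prod_i|f_i|^{\lambda_i}$ as tempered distributions. Godement and Jacquet \cite{GJ72}, working on a central simple algebra, multiply such a power by a matrix coefficient. Li \cite{LiLNM,Li19,Li20} brought the two together in the integrals
\[ Z_\lambda(\eta,v,\xi)=\int_{X^+(F)}\eta(v)\,|f|^\lambda\,\xi . \]
Here $\xi$ is a Schwartz--Bruhat half-density, $v$ is a vector in an admissible representation $\pi$, and $\eta$ lies in the space $\Mult(X^+)$ of intertwining maps $\pi\to C^\infty(X^+)$.

Suppose that a semisimple normal subgroup $N\lhd G$ acts trivially in $\pi$ and freely on $X^+$, with spherical quotient $Y^+$. Under some further conditions, recalled in \S\ref{sec:zeta}, the main result of \cite{Li20} (Theorems 5.5 and 5.6 there) makes three assertions.
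\begin{description}
\item[Convergence] The integrals converge in a translate of the positive cone that is independent of $\eta,v,\xi$.
\item[Continuation] They extend meromorphically in $\lambda$, and rationally when $F$ is $p$-adic.
\item[Functional equation] The Fourier transform relates them to the integrals on the dual space $\check X$, through a family of linear maps $\Mult(\check X^+)\to\Mult(X^+)$.
\end{description}

\subsection{The known proof}
For Archimedean $F$, the proof in \cite{Li19,Li20} derives the continuation from the holonomicity of the $\mathcal D$-modules generated by matrix coefficients. For the functional equation it also uses their regularity, Knop's Harish-Chandra isomorphism and a formula for the leading terms of Capelli operators \cite{Kn98}. The last two have to be rebuilt on the singular variety $X/\!/N$ in \cite[\S\S7--8]{Li20}.

For non-Archimedean $F$, the proof constructs compatible toroidal embeddings of $Y^+$ and of the non-spherical variety $X^+$ by means of \cite{KK16}. It combines them with the theory of asymptotics of \cite{SV17} and with Igusa theory, and treats convergence by a separate argument.

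\subsection{A shorter route}
We prove the same theorems without these constructions.
\begin{itemize}
\item Let $F=\R$. Take relative invariants $h,\check h$ that define the boundaries of $X,\check X$ and have opposite eigencharacters. The operator $|f|^{-\lambda}\check h(\partial)\,h\,|f|^{\lambda}$ acts on the finite-dimensional space $\Mult(X^+)$ by a matrix $B(\lambda)$, polynomial in $\lambda$. There is no need to know its eigenvalues. Along a suitable line its leading coefficient is a nonzero \emph{scalar}, so $\det B\neq0$. With $B$ in place of the $b$-function, the classical argument gives both the continuation and the functional equation.

\item Let $F$ be $p$-adic. The space $X^+(F)$ is cut into definable pieces indexed by multi-indices $n$. On these pieces $\eta(v)$ takes the values $\ell(T_1^{n_1}\cdots T_m^{n_m}w)$, where the $T_i$ are commuting matrices and $\ell$ is a linear form. The volumes of the pieces have a rational generating series. Substituting the norms of the $T_i$ into it gives convergence, and substituting the $T_i$ themselves gives rationality.
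\end{itemize}

The statements also become stronger. In the Archimedean case all three assertions hold for real spherical $Y^+$, for which \cite{Li20} obtains only the first. The representation $\pi$ may be reducible throughout. Finally, for $N=\{1\}$ the $p$-adic functional equation needs no hypothesis on the boundary (Proposition \ref{prop:automatic}).

Besides textbook material we quote four results, each stated where it is used:
\begin{compactitem}
\item the finiteness of multiplicities for real spherical spaces \cite{KO13};
\item the $p$-adic Cartan decomposition \cite{SV17,BO07};
\item Denef's rationality theorem for volumes of definable sets \cite{De85,De00};
\item the Bernstein--Zelevinsky criterion for the vanishing of invariant distributions \cite{BZ76}.
\end{compactitem}
The first two are inputs of \cite{Li20} as well. The third involves no representations and takes the place of Igusa theory.

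Several ideas below are borrowed. The plan for the Archimedean functional equation, namely to restrict to the open orbit and then kill the error term by a power of $h$, is that of Sato--Shintani \cite{SS74}. It was adapted to matrix coefficients in \cite{Li19}, where the operator above already acts on the multiplicity space. What we add is the direct proof that $\det B\ne0$, and the use of $B$ for the continuation. For earlier extensions of Sato's method to functions with coefficients, see F.\ Sato \cite{Sa94} and L\H{o}rincz \cite{Lo21}. Lemma \ref{lem:wavefront} is the wavefront argument of \cite[\S5.3]{SV17}; compare \cite{KT08,La08}. Hong and Sun \cite{HS17} used $p$-adic semi-algebraic geometry to continue semi-invariant distributions. The argument of \S\ref{sec:padic-FE} is that of \cite{Sa89} and \cite[\S6.3]{LiLNM}, written so as to allow infinitely many boundary orbits.

\subsection*{Organization}
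The setting and the two main theorems are in \S\S\ref{sec:PVS}--\ref{sec:zeta}. The $\gamma$-factor is constructed for all $F$ in \S\ref{sec:gamma}. The proofs are completed in \S\ref{sec:arch} and \S\ref{sec:nonarch}, which are independent of each other.

\subsection*{Conventions}
Groups act on varieties from the right. We put $\N=\{0,1,2,\dots\}$, and $|\cdot|$ is the normalized absolute value. If $F$ is non-Archimedean, then $\mathcal O$, $\varpi$, $\ord$ and $q$ denote its ring of integers, a uniformizer, the valuation and the residual cardinality.

An \emph{admissible} representation is a smooth representation of finite length if $F$ is non-Archimedean, and a Casselman--Wallach representation \cite{BK14} otherwise. In the Archimedean case intertwining maps are required to be continuous. ``Almost all'' refers to Lebesgue measure on $\CC^r$. We freely use that the rational points of a homogeneous variety form finitely many orbits, all of them open.

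\section{Reductive prehomogeneous vector spaces}\label{sec:PVS}

Let $G$ be a connected reductive $F$-group, and let $\rho:G\to\GL(X)$ be a nonzero representation with a dense open orbit $X^+$. We assume that $X^+$ is affine, and put $\partial X=X\smallsetminus X^+$. The following facts are standard; see \cite[Chapter 2]{Ki03}, and \cite[\S2.1]{Li19} for the descent to $F$.
\begin{compactitem}
\item $\partial X$ is the zero set of $f_1\cdots f_r$. The basic relative invariants $f_i\in F[X]$ are homogeneous and satisfy $f_i(xg)=\omega_i(g)f_i(x)$ for characters $\omega_i$ of $G$. A relative invariant is determined up to a scalar by its eigencharacter.
\item The dual space $\check X$ has an open orbit $\check X^+$, isomorphic to $X^+$ as a $G$-variety over $F$. Its basic relative invariants $\check f_i$ have the eigencharacters $\omega_i^{-1}$.
\end{compactitem}
For $\lambda\in\CC^r$ put $|f|^\lambda=\prod_i|f_i|^{\lambda_i}$, and define $|\check f|^\lambda$ and $|\omega|^\lambda$ likewise. Set
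\[ h=(f_1\cdots f_r)^2,\qquad \check h=(\check f_1\cdots\check f_r)^2,\qquad \delta=(2,\dots,2). \]
The next lemma is classical. We include its proof because it is the only non-vanishing result that we need.

\begin{lemma}\label{lem:constant}
Let $F=\R$. Then $h$ and $\check h$ have the same degree $d$, and $h\cdot\check h(\dd\log h)$ is a nonzero constant on $X^+$.
\end{lemma}
\begin{proof}
The function is $G$-invariant, hence constant. Choose coordinates on $X(\CC)$ in which a maximal compact subgroup of $G(\CC)$ acts unitarily, and use the dual coordinates on $\check X(\CC)$. The polynomial $\check x\mapsto\overline{h(\overline{\check x})}$ has the eigencharacter of $\check h$ under this Zariski-dense subgroup, so it is proportional to $\check h$. Let $x$ maximize $|h|$ on the unit sphere. Then $x$ is a critical point of $\log|h|^2-d\log\|\cdot\|^2$, so $(\dd\log h)(x)=d\,\overline x$. Hence $\check h((\dd\log h)(x))$ is a nonzero multiple of $\overline{h(x)}\neq0$.
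\end{proof}

Fix a Haar measure $\dd x$ on $X(F)$, and identify a half-density $u\,(\dd x)^{1/2}$ with the function $u$. Thus $G(F)$ acts on $C^\infty(X^+)$, on $C_c^\infty(X^+)$ and on the Schwartz--Bruhat space $\Schw(X)$ by
\[ (gu)(x)=|\det\rho(g)|^{1/2}\,u(xg). \]
We do the same on $\check X$, with the dual measure. For a nontrivial additive character $\psi$, the Fourier transform $\Four\xi(\check x)=\int\xi(x)\psi(\langle\check x,x\rangle)\dd x$ is then an equivariant isomorphism $\Schw(X)\to\Schw(\check X)$.

\section{Generalized zeta integrals}\label{sec:zeta}

Let $N\lhd G$ be a connected semisimple normal subgroup. Put $\Gbar=G/N$ and $Y^+=X^+/\!/N$, and let $p:X^+\to Y^+$ be the quotient map.

\begin{hypothesis}\label{hyp:main}
The action of $N$ on $X^+$ is free, $G(F)\to\Gbar(F)$ is onto, and we are in one of the following cases.
\begin{compactenum}[(a)]
\item $F$ is Archimedean and $Y^+$ is real spherical: a minimal parabolic $F$-subgroup of $\Gbar$ has an open orbit on it. This covers all spherical $Y^+$.
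\item $F$ is non-Archimedean, $\Gbar$ is split, and $Y^+$ is spherical and wavefront in the sense of \cite[\S2.1]{SV17}.
\item $F$ is non-Archimedean and $Y^+$ is symmetric: the stabilizer of a rational point has the same identity component as the fixed group of an $F$-involution of $\Gbar$.
\end{compactenum}
\end{hypothesis}

We assume this from now on. It then holds for $\check X$ as well, since $\check X^+\simeq X^+$. Fix an admissible representation $(\pi,V)$ of $G(F)$ that is trivial on $N(F)$, and put
\[ \Mult(X^+)=\Hom_{G(F)}\bigl(\pi,C^\infty(X^+)\bigr). \]
This space is finite-dimensional (Proposition \ref{prop:finite}).

\begin{definition}
For $\eta\in\Mult(X^+)$, $\check\eta\in\Mult(\check X^+)$, $v\in V$, $\xi\in\Schw(X)$ and $\check\xi\in\Schw(\check X)$, put
\[ Z_\lambda(\eta,v,\xi)=\int_{X^+(F)}\eta(v)|f|^\lambda\xi\dd x,\qquad
\check Z_\lambda(\check\eta,v,\check\xi)=\int_{\check X^+(F)}\check\eta(v)|\check f|^{-\lambda}\check\xi\dd\check x . \]
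A \emph{$\lambda$-form} is a bilinear form $\beta$ on $V\times\Schw(X)$, continuous if $F$ is Archimedean, such that
\begin{equation}\label{eq:equivariance}
\beta(\pi(g)v,g\xi)=|\omega(g)|^{-\lambda}\beta(v,\xi),\qquad g\in G(F).
\end{equation}
\end{definition}

A change of variables shows that $Z_\lambda(\eta,\cdot,\cdot)$ and $\check Z_\lambda(\check\eta,\cdot,\Four\,\cdot)$ satisfy \eqref{eq:equivariance} where they converge. The identity persists under meromorphic continuation.

\begin{theorem}\label{thm:continuation}
Under Hypothesis \ref{hyp:main} the following hold.
\begin{compactenum}[(i)]
\item There is $\kappa\in\R$, independent of $\eta,v,\xi$, such that $Z_\lambda(\eta,v,\xi)$ converges absolutely when $\Re\lambda_i\ge\kappa$ for all $i$. It is holomorphic in the interior of this region.
\item Each function $\lambda\mapsto Z_\lambda(\eta,v,\xi)$ extends meromorphically to $\CC^r$. It is rational in $q^{-\lambda_1},\dots,q^{-\lambda_r}$ if $F$ is non-Archimedean.
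\item For almost all $\lambda$, all these functions are holomorphic at $\lambda$ and each $Z_\lambda(\eta,\cdot,\cdot)$ is a $\lambda$-form.
\end{compactenum}
\end{theorem}

\begin{hypothesis}\label{hyp:boundary}
If $F$ is non-Archimedean, the stabilizer $H$ of each $y\in\partial X(F)$ has the following property. There are a parabolic $F$-subgroup $P\subset G$ with unipotent radical $U\subset H$, and an element $z\in(H\cap P)(F)$ with central image in $P/U$, such that $|\omega_i(z)|\ne1$ for some $i$.
\end{hypothesis}

This is implied by \cite[Hypothesis 4.2]{Li20}, which asks in addition that $H\subset P$.

\begin{theorem}\label{thm:FE}
Under Hypotheses \ref{hyp:main} and \ref{hyp:boundary}, there is a unique meromorphic family of linear maps $\gamma(\lambda)=\gamma(\pi,\lambda,\psi):\Mult(\check X^+)\to\Mult(X^+)$ such that
\[ \check Z_\lambda(\check\eta,v,\Four\xi)=Z_\lambda\bigl(\gamma(\lambda)\check\eta,v,\xi\bigr) \]
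for all $\check\eta,v,\xi$. It is rational in the $q^{-\lambda_i}$ if $F$ is non-Archimedean.
\end{theorem}

Theorems \ref{thm:continuation} and \ref{thm:FE} contain \cite[Theorems 5.5 and 5.6]{Li20}.

\section{Multiplicities and the \texorpdfstring{$\gamma$}{gamma}-factor}\label{sec:gamma}

Put $\pi^\flat=\pi\otimes|\det\rho|^{-1/2}$, so that
\begin{equation}\label{eq:flat}
\eta(v)(xg)=\eta(\pi^\flat(g)v)(x).
\end{equation}
Since $N$ is semisimple, $\pi^\flat$ is trivial on $N(F)$ and is a representation of $\Gbar(F)$. Since $N$ acts freely, the geometric fibers of $p$ are single orbits, and two $F$-points of one fiber differ by a unique element of $N$, which is therefore $F$-rational. Hence $\eta(v)=\etabar(v)\circ p$ for a function $\etabar(v)$ on $Y^+(F)$. We take it to be zero outside $p(X^+(F))$, which is a union of $\Gbar(F)$-orbits. The maps $\etabar$ satisfy \eqref{eq:flat} for $\Gbar(F)$, and $\eta\mapsto\etabar$ is injective.

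\begin{proposition}\label{prop:finite}
The space $\Mult(X^+)$ is finite-dimensional.
\end{proposition}
\begin{proof}
Let $F$ be Archimedean. By \cite[Theorem A]{KO13}, every irreducible admissible representation has finite multiplicity in the smooth functions on a real spherical homogeneous space. Apply this to the composition factors of $\pi^\flat$ and the orbits in $Y^+(F)$. The non-Archimedean case is proved in \S\ref{sec:cartan}.
\end{proof}

\begin{lemma}\label{lem:open}
Every $\lambda$-form $\beta$ agrees on $V\times C_c^\infty(X^+)$ with $Z_\lambda(\eta,\cdot,\cdot)$ for a unique $\eta\in\Mult(X^+)$.
\end{lemma}
\begin{proof}
We must take $\eta(v)=|f|^{-\lambda}\beta(v,\cdot)$. This is an equivariant map from $V$ to the distributions on $X^+(F)$, and the point is that its values are smooth functions.

If $F$ is non-Archimedean, $\eta(v)$ is fixed by a compact open subgroup. The orbits of that subgroup are open, so $\eta(v)$ is a locally constant function.

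If $F$ is Archimedean, continuity bounds the orders of all the $\eta(v)$ by one integer $k$. The space $\eta(V)$ is stable under $\mathfrak g$, and $\mathfrak g$ spans the tangent spaces of $X^+$. So all derivatives of $\eta(v)$ have order at most $k$, and $\eta(v)$ is smooth by Sobolev's lemma. The closed graph theorem shows that $\eta$ is continuous.
\end{proof}

Grant Theorem \ref{thm:continuation} for $X$ and $\check X$. We can then write down $\gamma$. Choose pairs $(v_j,\xi_j)\in V\times C_c^\infty(X^+)$ for which the linear forms $Z_0(\cdot,v_j,\xi_j)$ are a basis of the dual of $\Mult(X^+)$. The map
\[ E_\lambda:\eta\longmapsto\bigl(Z_\lambda(\eta,v_j,\xi_j)\bigr)_j \]
is entire in $\lambda$ and invertible at $\lambda=0$. For non-Archimedean $F$ it is a Laurent polynomial in the $q^{-\lambda_i}$. The only possible choice of $\gamma$ is therefore
\[ \gamma(\lambda)\check\eta=E_\lambda^{-1}\bigl(\check Z_\lambda(\check\eta,v_j,\Four\xi_j)\bigr)_j , \]
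and this family is meromorphic, respectively rational. By Lemma \ref{lem:open}, for almost all $\lambda$ the difference
\begin{equation}\label{eq:Delta}
\Delta_\lambda(\check\eta,v,\xi)=\check Z_\lambda(\check\eta,v,\Four\xi)-Z_\lambda(\gamma(\lambda)\check\eta,v,\xi)
\end{equation}
is, for each $\check\eta$, a $\lambda$-form that vanishes on $V\times C_c^\infty(X^+)$. The zeros of a nonzero meromorphic function form a null set. So \emph{Theorem \ref{thm:FE} follows once we show that $\{\lambda:\Delta_\lambda=0\}$ is not a null set.}

\section{Proofs in the Archimedean case}\label{sec:arch}

By restriction of scalars we may assume $F=\R$. In the complex case this replaces $f_i$ by $f_i\overline{f_i}$ and leaves the integrals unchanged. We now have $h=|f|^\delta$. Put
\[ \langle x\rangle=1+\|x\|^2+h(x)^{-1},\qquad x\in X^+(\R). \]
The sets $\{\langle x\rangle\le t\}$ are compact, and $h(x)\langle x\rangle$ is a polynomial. Every element of $\R[X][h^{-1}]$ is bounded by a constant times a power of $\langle x\rangle$.

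\begin{lemma}\label{lem:growth}
For each multi-index $\alpha$ there is $R\in\N$ with the following property. For every $\eta$ there is a continuous seminorm $\sigma$ on $V$ such that
\[ |\partial^\alpha\eta(v)(x)|\le\sigma(v)\langle x\rangle^R\qquad(v\in V,\ x\in X^+(\R)). \]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:finite} it suffices to treat one $\eta$, and we may work on one orbit $x_0G(\R)$. This orbit is open and closed in $X^+(\R)$. Let $\|g\|$ be the matrix norm given by an embedding of $G$ into a special linear group. Since $\pi$ has moderate growth, \eqref{eq:flat} gives $|\eta(v)(x_0g)|\le\sigma(v)\|g\|^{R'}$ for some $\sigma$ and $R'\geq 0$.

The function $m(x)=\inf\{\|g\|:x_0g=x\}$ is locally bounded on the orbit, because the orbit map is open. Hence $\sup\{m(x):\langle x\rangle\le t\}$ is finite. It is a semi-algebraic function of $t$, so it grows at most polynomially \cite[\S2.6]{BCR98}. This settles the case $\alpha=0$.

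As $X^+$ is affine and homogeneous, each constant vector field is a combination of the vector fields from $\mathfrak g$ with coefficients in $\R[X][h^{-1}]$. So $\partial^\alpha\eta(v)$ is a finite sum of terms $\varphi\cdot\eta(\pi^\flat(D)v)$, with $\varphi\in\R[X][h^{-1}]$ and $D\in U(\mathfrak g)$ independent of $v$. The general case follows.
\end{proof}

We regard $\check h$ as a differential operator $\check h(\partial)$ on $X$ with constant coefficients. The following is the key step.

\begin{proposition}\label{prop:B}
There is a polynomial map $B:\CC^r\to\End\Mult(X^+)$, with $\det B$ not identically zero, such that on $X^+(\R)$
\[ \check h(\partial)\bigl(|f|^{\lambda+\delta}\eta(v)\bigr)=|f|^\lambda\,(B(\lambda)\eta)(v). \]
\end{proposition}
\begin{proof}
Consider the differential operator
\[ D_\lambda=|f|^{-\lambda}\circ\check h(\partial)\circ|f|^{\lambda+\delta}
=h\cdot\check h\Bigl(\partial+\sum_i(\lambda_i+2)\dd\log f_i\Bigr). \]
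It commutes with $G(\R)$, because $h$ and $\check h$ have opposite eigencharacters. It is a polynomial in $\lambda$, so its coefficients commute with $G(\R)$ too. Thus $B(\lambda)\eta=D_\lambda\circ\eta$ defines a polynomial family of endomorphisms of $\Mult(X^+)$.

On the line $\lambda=(s-1)\delta$ we have
\[ D_\lambda=h\cdot\check h(\partial+s\dd\log h)=c\,s^d+(\text{terms of lower degree in }s), \]
where $c=h\cdot\check h(\dd\log h)$ is the nonzero constant of Lemma \ref{lem:constant}. Hence $s^{-d}B((s-1)\delta)\to c\cdot\mathrm{id}$ as $s\to\infty$, and $\det B\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuation}]
Take $R$ from Lemma \ref{lem:growth} for $\alpha=0$, and put $\kappa=2R$. If $\Re\lambda_i\ge\kappa$ for all $i$, then $|f|^{\Re\lambda}\langle x\rangle^R$ is bounded by a polynomial, locally uniformly in $\lambda$. This proves (i), together with continuity in $(v,\xi)$.

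When all $\Re\lambda_i$ are large, the same lemma bounds the derivatives of $|f|^{\lambda+\delta}\eta(v)$ up to order $d$ by $h$ times a polynomial. Since $h$ vanishes to second order on $\partial X$, the extension of this function by zero is of class $C^d$, with derivatives of polynomial growth. So we may integrate by parts. As $d$ is even, we get
\begin{equation}\label{eq:shift}
Z_\lambda(B(\lambda)\eta,v,\xi)=Z_{\lambda+\delta}\bigl(\eta,v,\check h(\partial)\xi\bigr).
\end{equation}
Iterating,
\[ Z_\lambda(\eta,v,\xi)=Z_{\lambda+m\delta}\Bigl(B(\lambda+(m-1)\delta)^{-1}\cdots B(\lambda)^{-1}\eta,\ v,\ \check h(\partial)^m\xi\Bigr). \]
The right side is meromorphic where $\Re\lambda_i>\kappa-2m$ for all $i$. Off the zeros of the polynomials $\det B(\lambda+k\delta)$, it is holomorphic in $\lambda$ and continuous in $(v,\xi)$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE}]
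Let $\check B$ be the analogue of $B$ for $\check X$. In our notation, \eqref{eq:shift} for $\check X$ reads
\[ \check Z_\lambda\bigl(\check\eta,v,h(\partial)\check\xi\bigr)=\check Z_{\lambda+\delta}\bigl(\check B(-\lambda-\delta)\check\eta,v,\check\xi\bigr). \]
The Fourier transform turns multiplication by $h$ into a nonzero multiple of $h(\partial)$. Hence for each $m\in\N$ there is a polynomial family $C_m(\lambda)\in\End\Mult(\check X^+)$, with $\det C_m\ne0$, such that
\[ \check Z_\lambda\bigl(\check\eta,v,\Four(h^m\xi)\bigr)=\check Z_{\lambda+m\delta}\bigl(C_m(\lambda)\check\eta,v,\Four\xi\bigr). \]
We also have $Z_\lambda(\eta,v,h^m\xi)=Z_{\lambda+m\delta}(\eta,v,\xi)$.

For almost all $\lambda$, every $C_m(\lambda)$ is invertible and the discussion of \eqref{eq:Delta} applies at every $\lambda+m\delta$. Fix such a $\lambda$. The tempered distributions $\Delta_\lambda(\check\eta,v,\cdot)$ are supported on $\{h=0\}$. By continuity and finite-dimensionality their orders are bounded. So a single power $h^m$ annihilates all of them \cite[Theorem 2.3.3]{Ho90}, which means that
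\[ \check Z_{\lambda+m\delta}\bigl(C_m(\lambda)\check\eta,v,\Four\xi\bigr)=Z_{\lambda+m\delta}\bigl(\gamma(\lambda)\check\eta,v,\xi\bigr) \]
for all $\check\eta,v,\xi$. Restricting to $\xi\in C_c^\infty(X^+)$ shows that $\gamma(\lambda)=\gamma(\lambda+m\delta)C_m(\lambda)$. As $C_m(\lambda)$ is onto, the displayed identity then says that $\Delta_{\lambda+m\delta}=0$. Thus countably many translates of the set $\{\Delta=0\}$ cover almost all of $\CC^r$, and this set is not null.
\end{proof}

\section{Proofs in the non-Archimedean case}\label{sec:nonarch}

\subsection{Matrix coefficients and Hecke operators}\label{sec:cartan}
By a \emph{sector} we mean a triple $(y,P,\mu)$ of the following kind:
\begin{compactitem}
\item $P=MU$ is a parabolic $F$-subgroup of $\Gbar$, and $y\in Y^+(F)$ is a point with $yP$ open in $Y^+$;
\item $\mu$ is a homomorphism from some $\Gm^m$ to the split center $A_M$ of $M$;
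\item for $n\in\N^m$, the element $a(n)=\mu(\varpi^{n_1},\dots,\varpi^{n_m})$ satisfies $|\alpha(a(n))|\ge1$ for every root $\alpha$ of $A_M$ in $U$.
\end{compactitem}

\begin{theorem}[Cartan decomposition \cite{SV17,BO07}]\label{thm:cartan}
There are finitely many sectors $(y_j,P_j,\mu_j)$ and a compact set $\Omega\subset\Gbar(F)$ such that $Y^+(F)=\bigcup_{j,n}y_ja_j(n)\Omega$.
\end{theorem}

Let us match this with the references. In case (b) it is \cite[Lemma 5.3.1]{SV17}, in the form for wavefront varieties given just after that lemma, and $P$ is a Borel subgroup.

In case (c), let $\theta$ be the involution and $H=(\Gbar{}^\theta)^\circ$. By \cite[Theorem 1.1]{BO07}, $\Gbar(F)=\bigcup_iH(F)A_i(F)\Omega$ for a compact set $\Omega$ and finitely many split tori $A_i$ on which $\theta$ acts by inversion. Apply this at one point of each $\Gbar(F)$-orbit,\footnote{Every rational point has such an involution. A conjugate of $\theta$ over $\overline F$ will do. It is defined over $F$, because it is determined by the Lie algebra of the stabilizer and by the action of $\theta$ on the center.} and cut each $A_i$ into Weyl chambers. The parabolic subgroup $P$ of a chamber is opposite to $\theta(P)$, so $HP$ is open.

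In both cases $\mu$ is given by generators of the monoid of cocharacters in a closed chamber, and the maximal compact subgroups of the tori are absorbed into $\Omega$.

\begin{lemma}\label{lem:wavefront}
Let $(y,P,\mu)$ be a sector and $w\in V$. There are a finite-dimensional subspace $W\subset V$ containing $w$, and commuting $T_1,\dots,T_m\in\End W$, such that
\[ \etabar(w)(ya(n))=\etabar(T^nw)(y),\qquad T^n=T_1^{n_1}\cdots T_m^{n_m}, \]
for all $\eta$ and all $n\in\N^m$.
\end{lemma}
\begin{proof}
The group $\Gbar(F)$ has arbitrarily small compact open subgroups with an Iwahori factorization \cite[Proposition 1.4.4]{Ca95}. This means that $K=K_{U^-}K_MK_U$, with $aK_{U^-}a^{-1}\subset K_{U^-}$ and $a^{-1}K_Ua\subset K_U$ for all $a=a(n)$. Choose such a group $K'$ fixing $w$. The set $y(K'\cap P)$ is open, so there is another such group $K\subset K'$ with $yK\subset y(K'\cap P)$. Then
\[ yKa\subset y(K'\cap P)a\subset yaK' , \]
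and $\etabar(w)$ is constant on the last set. Averaging over $K$ gives
\[ \etabar(w)(ya)=\etabar\bigl(e_K\pi^\flat(a)w\bigr)(y), \]
where $e_K$ is the projector onto $W=V^K$.

For $a=a(n)$ and $a'=a(n')$ we have $e_K\pi^\flat(a)e_K\pi^\flat(a')e_K=e_K\pi^\flat(aa')e_K$. Indeed, in the middle projector the factors $K_{U^-}$ and $K_M$ are absorbed on the left, and $K_U$ on the right. So $n\mapsto e_K\pi^\flat(a(n))|_W$ is a homomorphism of monoids, and we let the $T_i$ be the images of the standard generators.
\end{proof}

Now fix $v\in V$. Enlarge $\Omega$ to a compact open set, and split it into the finitely many compact open sets on which $g\mapsto\pi^\flat(g)v$ is constant. Apply Lemma \ref{lem:wavefront} to each sector and each value of this map. After reindexing, we have finitely many sectors $(y_j,P_j,\mu_j)$, compact open sets $\Omega_j$, vectors $w_j\in W_j$ and commuting tuples $T_j$ in $\End W_j$. They are independent of $\eta$, the open sets $Y_{j,n}=y_ja_j(n)\Omega_j$ cover $Y^+(F)$, and
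\begin{equation}\label{eq:values}
\etabar(v)\equiv\ell_j(T_j^nw_j)\ \text{ on }Y_{j,n},\qquad\text{where }\ell_j=\etabar(\cdot)(y_j)|_{W_j}.
\end{equation}
In particular $\eta(v)$ is determined by the linear forms $\ell_j$, which range over a finite-dimensional space. Since $V$ is finitely generated, this completes the proof of Proposition \ref{prop:finite}.

\subsection{Convergence and rationality}
Call a subset of $F^a\times\Z^b$ \emph{definable} if it is given by a first-order formula built from the ring operations and constants of $F$, the addition and order of $\Z$, and $\ord$.

\begin{theorem}[Denef {\cite{De85}}, {\cite[\S\S1.5--1.6]{De00}}]\label{thm:denef}
Let $S\subset\mathcal O^a\times\N^b$ be definable, with fibers $S_n\subset\mathcal O^a$. Then the power series $\sum_{n\in\N^b}\vol(S_n)u^n$ is a rational function of $u=(u_1,\dots,u_b)$.
\end{theorem}

The case of $F$ reduces to that of the $p$-adic numbers by choosing an integral basis. To substitute matrices into such a series we use a form of Fatou's lemma. Below, $u$ and $t$ are tuples of variables.

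\begin{lemma}\label{lem:fatou}
Let $Q\in\CC[u][[t]]$ be a rational function, written in lowest terms as $A/D$. Then $D(u,0)$ is a nonzero constant.
\end{lemma}
\begin{proof}
For every point $u_0$, the identity $A=DQ$ shows that $D$ divides $A$ in $\CC[[u-u_0,t]]$. By faithful flatness of completion, $D$ divides $A$ in the local ring of $\CC[u,t]$ at $(u_0,0)$. As $A$ and $D$ are coprime, $D(u_0,0)\ne0$. So the polynomial $D(u,0)$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuation}]
Put $t_i=q^{-\lambda_i}$, and fix a lattice $L\subset X(F)$ on which all $|f_i|\le1$. Dilations of $X$ commute with $G$, so they act on $\Mult(X^+)$. The $f_i$ being homogeneous, a dilation of the variable only introduces a monomial in $t$. We may therefore assume that $\xi$ is the characteristic function of a compact open set $C\subset L$. By \eqref{eq:equivariance} we may also assume that $v$ belongs to a fixed finite set of generators of $V$.

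Order the pairs $(j,n)$ of \eqref{eq:values} first by $\sum_in_i$, then by $j$, then lexicographically. Each pair has finitely many predecessors. For $e\in\N^r$, let $S_{j,n,e}$ be the set of $x\in C$ such that $\ord f_i(x)=e_i$ for all $i$, and $(j,n)$ is the first pair with $p(x)\in Y_{j,n}$. These sets partition $C\cap X^+(F)$. Put
\[ Q_j(u,t)=\sum_{n,e}\vol(S_{j,n,e})\,u^nt^e . \]

\emph{The series $Q_j$ is rational.} Choose $k\ge1$ so large that, for every $j$, the image under $\mu_j$ of the tuples in $1+\varpi^k\mathcal O$ preserves $\Omega_j$ by left multiplication. The group $\Gamma=\varpi^{\Z}(1+\varpi^k\mathcal O)$ has a finite index $l$ in $F^\times$. It is thus a finite union of cosets of $(F^\times)^l$, and is definable. Compact open subsets of $X(F)$ and $\Gbar(F)$ are cut out by finitely many balls, so they are definable too. Now $p(x)\in Y_{j,n}$ if and only if
\[ p(x)=y_j\,\mu_j(s)\,g\quad\text{for some }g\in\Omega_j\text{ and some tuple }s\text{ in }\Gamma\text{ with }\ord s=n . \]
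This is a definable condition on $(x,n)$, and our ordering is definable. So Theorem \ref{thm:denef} applies.

\emph{The series $Q_j$ lies in $\CC[u][[t]]$.} For fixed $e$, the set of $x\in C$ with $\ord f_i(x)=e_i$ for all $i$ is a compact subset of $X^+(F)$. It is covered by finitely many of the open sets $p^{-1}(Y_{j,n})$, so only finitely many $S_{j,n,e}$ are nonempty.

By Lemma \ref{lem:fatou}, we may write $Q_j=A_j/D_j$ with $D_j(u,0)=1$. Choose norms on the spaces $W_j$, and let $R$ bound the operator norms of all members of the tuples $T_j$. By \eqref{eq:values},
\[ \int_{C\cap X^+(F)}|\eta(v)|\,|f|^{\Re\lambda}\dd x\le\sum_j\|\ell_j\|\,\|w_j\|\;Q_j\bigl(R,\dots,R;|t_1|,\dots,|t_r|\bigr). \]
The series $Q_j(R,\dots,R;t)$ is the Taylor series of a rational function that is regular at $t=0$. So the right side is finite on a small closed polydisc, which does not depend on $\eta$. The polydisc obtained for $C=L$ works for all $C\subset L$. On it we may integrate term by term, which gives
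\[ Z_\lambda(\eta,v,\xi)=\sum_j\ell_j\bigl(Q_j(T_j,t)w_j\bigr)=\sum_j\ell_j\bigl(D_j(T_j,t)^{-1}A_j(T_j,t)\,w_j\bigr). \]
The inverse exists near $t=0$ because $D_j(T_j,0)=\mathrm{id}$. This proves (i) and (ii). Part (iii) follows because $V$ and $\Schw(X)$ have countable dimension.
\end{proof}

\subsection{The functional equation}\label{sec:padic-FE}
We use the following criterion \cite[Theorems 6.9 and 6.15]{BZ76}. Suppose that $G$ acts algebraically on a variety, and that an equivariant $\ell$-sheaf on its $F$-points carries a nonzero invariant distribution. Then so does the restriction of the sheaf to some single $G(F)$-orbit.

\begin{proof}[Proof of Theorem \ref{thm:FE}]
By \S\ref{sec:gamma} it is enough to prove that, for almost all $\lambda$, no nonzero $\lambda$-form vanishes on $V\times C_c^\infty(X^+)$.

Such a form factors through $V\otimes C_c^\infty(\partial X(F))$. By the criterion, some orbit $yG(F)\subset\partial X(F)$ carries a nonzero form satisfying \eqref{eq:equivariance}. Let $H$ be the stabilizer of $y$. Frobenius reciprocity gives a nonzero linear form $\ell$ on $V$ with
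\[ \ell\circ\pi(g)=|\omega(g)|^{-\lambda}\epsilon(g)\,\ell,\qquad g\in H(F). \]
Here $\epsilon$ is the product of $|\det\rho|^{-1/2}$ and a modulus character of $H(F)$. It takes values in $q^{\Z/2}$ and is trivial on unipotent subgroups.

Take $P$, $U$ and $z$ from Hypothesis \ref{hyp:boundary}. Then $\ell$ factors through the Jacquet module $V_U$, which has finite length. Hence $|\omega(z)|^{-\lambda}\epsilon(z)$ is the value at $z$ of the central character of a composition factor of $V_U$.

Let $\mathcal E$ be the set of all values of all such central characters, as $P$ varies. It is countable, because there are finitely many conjugacy classes of parabolic subgroups and each smooth character takes countably many values. With $e_i=\ord\omega_i(z)$ we have found that
\[ q^{e_1\lambda_1+\dots+e_r\lambda_r}\in\mathcal E\,q^{\Z/2},\qquad e\in\Z^r\smallsetminus\{0\}. \]
This confines $\lambda$ to a countable union of affine hyperplanes that does not depend on $y$.
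\end{proof}

\subsection{A complement on the spherical case}
The main theorems are now proved. We end by noting that Theorem \ref{thm:cartan} makes the boundary hypothesis of \cite[Theorem 4.3]{Li20} unnecessary.

\begin{proposition}\label{prop:automatic}
If $N=\{1\}$, then Hypothesis \ref{hyp:main} implies Hypothesis \ref{hyp:boundary}.
\end{proposition}
\begin{proof}
Let $y\in\partial X(F)$. The set $X^+(F)$ is dense in $X(F)$ and $\Omega$ is compact. So, after moving $y$ within its orbit, we have $y=\lim_ky_0a(n_k)$ for one sector $(y_0,P,\mu)$. Passing to a subsequence, we may assume that each coordinate of $n_k$ is non-decreasing.

Decompose $y_0$ into weight vectors for $\mu$. On each nonzero component, $a(n_k)$ acts by a convergent sequence of powers of $\varpi$, which is eventually constant or tends to $0$. Also $(\omega_1\cdots\omega_r)(a(n_k))\to0$, since $y\in\partial X$. For $l\gg k\gg0$, write $z=a(n_l-n_k)$ as $\tau(\varpi)$, where $\tau$ is the corresponding cocharacter. Then $\tau$ fixes $y$, the limit $\lim_{s\to0}y_0\tau(s)$ exists, and $|(\omega_1\cdots\omega_r)(z)|<1$.

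The subspace of those $x\in X$ for which $\lim_{s\to0}x\tau(s)$ exists is $P$-stable. It contains the dense set $y_0P$, so all weights of $\tau$ on $X$ are non-negative. Let $P'$ be the parabolic subgroup of those $g$ for which $\lim_{s\to0}\tau(s)g\tau(s)^{-1}$ exists. For $u$ in its unipotent radical,
\[ yu\,\tau(s)^{-1}=y\,\tau(s)u\tau(s)^{-1}\longrightarrow y\qquad(s\to0). \]
As the weights are non-negative, this forces $yu=y$. Thus $P'$ and $z$ have the required properties.
\end{proof}

\end{document}
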